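# Counting constructible representations by sorting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lusztig and Sommers proved that a family of $\binom{2d+1}{d}$ irreducible representations of a Weyl group has $\mathrm{Cat}_{d+1}$ constructible representations, and that the Narayana numbers refine this count. We give a short proof of both statements. A single commutation rule sorts the steps of Lusztig's recursive construction into increasing order. The sorted sequence can then be read off from the result, as the set of pivots of a binary code.

## 1. The theorem and earlier work

Let $W$ be an irreducible Weyl group, $c$ a family of irreducible representations of $W$, and $\mathrm{Con}(c)$ the set of constructible representations attached to $c$ [L82]. Put
$$\mathrm{Cat}_n=\frac{(2n)!}{n!\,(n+1)!},\qquad N(n,p)=\frac1n\binom np\binom n{p-1},\qquad F=\mathbb Z/2.$$

Suppose that $|c|=\binom{2d+1}{d}$. Every family of classical type has this size for some $d\ge0$. In types $B$ and $C$, Lusztig [L87] attaches a subgroup of $F^d$ to each member of $\mathrm{Con}(c)$. Let $X_c$ be the set of these subgroups.

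**Theorem** (Lusztig–Sommers [LS, Theorems 0.4 and 0.6]).

(a) *We have $|\mathrm{Con}(c)|=\mathrm{Cat}_{d+1}$.*

(b) *In types $B$ and $C$, for $1\le p\le d+1$, exactly $N(d+1,p)$ members of $X_c$ have order $2^{p-1}$.*

### Earlier work

Lusztig and Sommers start from Lusztig's recursive description of $\mathrm{Con}(c)$, recalled in §2. For (a), they use two auxiliary collections $\mathcal F^0,\mathcal F^1$ of isotropic subspaces, whose structure and cardinalities they quote from earlier papers. They construct a bijection between $\mathcal F^1$ and the non-Lagrangian members of $\mathcal F^0$, and subtract. For (b), they match $X_c$ with certain systems of intervals by a case analysis [LS, 2.3–2.13]. That argument also uses (a) and a published enumeration of the interval systems.

Several combinatorial models are also known.

- Lusztig indexes constructible representations by *admissible involutions*, which are noncrossing matchings [L82], [L03, §22]. Leclerc and Miyachi [LM, Lemma 9] put these in bijection with standard symbols. Part (a) can be deduced from either description by a classical count.
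- Hoang [H] describes the stabilizers of components of Springer fibres by noncrossing partitions, and identifies their images in the canonical quotient with Lusztig's subgroups.
- Lusztig [L26b] describes a larger collection of isotropic subspaces by Dyck words, starting from its classification by systems of intervals.

### What is new

The contribution is the proof. It passes directly from the recursion to subsets of $\{1,\dots,2d\}$, with no intermediate model to set up and compare with the recursion. Proposition 1 shows that the subspace belonging to a constructible representation is determined by its pivots, and says which pivot sets occur. Lemma 3 shows that the number of odd pivots is the dimension of the attached subgroup. One reflection then gives both formulas.

We use no matchings, partitions, interval systems or auxiliary collections of subspaces, and we quote no enumeration. The only quoted facts are those in §2, all of which are also assumed in [LS].

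## 2. Lusztig's recursion

Let $V_d$ be the $F$-vector space with basis $e_1,\dots,e_{2d}$, so that $V_0=0$. For $1\le i\le 2d$, define a linear map $T_i:V_{d-1}\to V_d$ by
$$T_i(e_a)=\begin{cases}e_a&\text{if }a<i-1,\\ e_{i-1}+e_i+e_{i+1}&\text{if }a=i-1,\\ e_{a+2}&\text{if }a\ge i.\end{cases}$$
For a subspace $L\subseteq V_{d-1}$, put
$$t_iL=T_i(L)+Fe_i\subseteq V_d.$$

Call a sequence $(i_1,\dots,i_d)$ *allowed* if $1\le i_k\le 2k$ for all $k$. Each of the $2^d d!$ allowed sequences produces a subspace
$$L(i_1,\dots,i_d)=t_{i_d}\cdots t_{i_2}t_{i_1}V_0\subseteq V_d .$$
Let $\mathcal L_d$ be the set of subspaces so produced. This set is called $\mathcal F_*(V)$ in [L19, 2.1] and $\mathcal F^0_{D/2}(V_D)$, with $D=2d$, in [LS].

For a subspace $L\subseteq V_d$, write
$$L^{\rm odd}=L\cap\langle e_1,e_3,\dots,e_{2d-1}\rangle,\qquad L^{\rm ev}=L\cap\langle e_2,e_4,\dots,e_{2d}\rangle .$$

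**Types $B$ and $C$** ([L81], [L87], [L19, §2, in particular 2.8(iii)]). The family $c$ is identified with a subset of $V_d$. Sending a constructible representation to its set of irreducible constituents is a bijection $\mathrm{Con}(c)\to\mathcal L_d$. The subgroup attached to the representation corresponding to $L$ is $L^{\rm odd}\subseteq V_d^{\rm odd}\cong F^d$.

**Other types.** For a family $c$ of type $D$ there is a family $c'$ of type $B$ with $|c'|=|c|$ and $|\mathrm{Con}(c')|=|\mathrm{Con}(c)|$. This standard reduction is written out in [L26a, 2.2 and the proof of 2.4]. In type $A$ and the exceptional types, our hypothesis forces $|c|=1$ or $3$. Then $|\mathrm{Con}(c)|=1=\mathrm{Cat}_1$ or $2=\mathrm{Cat}_2$, respectively [L82].

So we must count $\mathcal L_d$, and count the spaces $L^{\rm odd}$ by dimension. The difficulty is to decide which allowed sequences produce the same subspace.

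## 3. Sorting and pivots

Write $e_a\in V_d$ as the binary word of length $2d+1$ whose $1$'s are in positions $a$ and $a+1$. This identifies $V_d$ with the space of words of length $2d+1$ having an even number of $1$'s.

In these coordinates, $T_i$ inserts $00$ after the first $i-1$ letters. To see this, check it on the basis, noting that $e_{i-1}+e_i+e_{i+1}$ has its $1$'s in positions $i-1$ and $i+2$. Adding $e_i$ changes the inserted $00$ to $11$. Therefore, with $|u|$ denoting the length of a word $u$,
$$t_iL=\{\,u\,xx\,v\ :\ uv\in L,\ |u|=i-1,\ x\in F\,\}.\tag{1}$$

The *pivot* of a nonzero word is the position of its first $1$. Let $P(L)$ be the set of pivots of the nonzero words of $L$. A *ballot set* is a set $\{i_1<\dots<i_d\}$ of positive integers with $i_k\le 2k$ for all $k$. Thus ballot sets are the same as strictly increasing allowed sequences.

**Proposition 1.** *Every $L\in\mathcal L_d$ is produced by exactly one strictly increasing allowed sequence, namely the list of its pivots. Hence $L\mapsto P(L)$ is a bijection from $\mathcal L_d$ to the ballot sets of size $d$.*

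*Proof. Existence.* We have
$$t_j\,t_i=t_{i+2}\,t_j\qquad\text{for } j\le i.\tag{2}$$
Indeed, write a word as $uvw$ with $|u|=j-1$ and $|uv|=i-1$. By (1), both sides of (2) replace it by the four words $u\,yy\,v\,xx\,w$ with $x,y\in F$.

Among the allowed sequences producing $L$, choose one with the largest sum. Suppose that $i_{k+1}\le i_k$ for some $k$, and replace $(i_k,i_{k+1})$ by $(i_{k+1},i_k+2)$. The new sequence is allowed, because $i_{k+1}\le i_k\le2k$. It produces $L$ by (2), and its sum is larger, a contradiction. So the chosen sequence is strictly increasing.

*Uniqueness.* If all pivots of a subspace $M$ are less than $i$, then
$$P(t_iM)=P(M)\cup\{i\}.$$
Indeed, the insertion (1) takes place after the first $1$ of each nonzero word of $M$, while the zero word gives $0$ and $e_i$. Starting from $P(V_0)=\varnothing$, we obtain
$$P\bigl(L(i_1,\dots,i_d)\bigr)=\{i_1,\dots,i_d\}$$
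for every strictly increasing allowed sequence. ∎

## 4. The count

Binomial coefficients with lower index out of range are zero.

**Lemma 2.** *There are $\mathrm{Cat}_{d+1}$ ballot sets of size $d$. For $0\le s\le d$, exactly $N(d+1,s+1)$ of them have $s$ odd elements.*

*Proof.* We use the reflection principle. To a subset $S\subseteq\{1,\dots,2d\}$ attach the path
$$h_k=|S\cap\{1,\dots,2k\}|-k\qquad(0\le k\le d).$$
It starts at $0$ and ends at $|S|-d$. Its $k$-th step is $+1$, $0$ or $-1$ according as $S$ contains both, one or neither of the elements of the pair $\{2k-1,2k\}$. A set of size $d$ is a ballot set exactly when its path never reaches $-1$.

If the path of $S$ reaches $-1$, modify the pairs after its first visit there: fill each empty pair and empty each full pair. This is an involution on such sets, and it reflects the rest of the path in the level $-1$. Every path ending at $-2$ passes through $-1$. So the involution matches the non-ballot sets of size $d$ with all sets of size $d-2$. The number of ballot sets is therefore
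$$\binom{2d}{d}-\binom{2d}{d-2}=\binom{2d}{d}\frac{4d+2}{(d+1)(d+2)}=\mathrm{Cat}_{d+1}.$$

The involution preserves the number of odd elements minus the number of even elements. So it matches the non-ballot sets having $s$ odd and $d-s$ even elements with all sets having $s-1$ odd and $d-s-1$ even elements. The number of ballot sets with $s$ odd elements is therefore
$$\binom ds^2-\binom d{s-1}\binom d{s+1}=\binom ds^2\frac{d+1}{(s+1)(d-s+1)}=N(d+1,s+1).\qquad∎$$

Proposition 1 and Lemma 2 give $|\mathcal L_d|=\mathrm{Cat}_{d+1}$. **This proves part (a) of the Theorem.**

## 5. The subgroups

The last assertion of the next lemma is known [L19, 2.4]. We include its proof to keep the argument self-contained.

**Lemma 3.** *Let $L=L(i_1,\dots,i_d)$. Then $\dim L^{\rm odd}$ is the number of odd terms among $i_1,\dots,i_d$. Moreover, $L^{\rm odd}$ determines $L$.*

*Proof.* Define $U_i$ like $T_i$, except that $U_i(e_{i-1})=e_{i-1}+e_{i+1}$. The images of the basis vectors under $U_i$ have disjoint nonempty supports, and none involves $e_i$. So $U_i$ is injective, and $t_iM=U_i(M)\oplus Fe_i$ for every subspace $M$.

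The map $U_i$ also preserves the parity of indices. Hence, if $M=M^{\rm odd}\oplus M^{\rm ev}$, then $t_iM$ splits in the same way, and
$$(t_iM)^{\rm odd}=\begin{cases}U_i(M^{\rm odd})\oplus Fe_i& i\text{ odd},\\ U_i(M^{\rm odd})& i\text{ even}.\end{cases}\tag{3}$$
By induction, $L=L^{\rm odd}\oplus L^{\rm ev}$ has dimension $d$, and the first assertion holds.

Now consider the dot product of words, with values in $F$. The insertions (1) do not change dot products, so any two words of $L$ are orthogonal. We have $e_a\cdot e_b=1$ exactly when $|a-b|=1$. Thus the matrix $(e_{2a-1}\cdot e_{2b})_{a,b}$ is unitriangular, and $V_d^{\rm odd}$ and $V_d^{\rm ev}$ are perfectly paired. Since $\dim L^{\rm ev}=d-\dim L^{\rm odd}$, the space $L^{\rm ev}$ is the whole annihilator of $L^{\rm odd}$ in $V_d^{\rm ev}$. So $L^{\rm odd}$ determines $L$. ∎

Formula (3) is exactly the recursion by which $X_c$ is described in [LS, 2.1], so we are counting the same subgroups.

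By Proposition 1 and Lemma 3, the members of $X_c$ of order $2^{p-1}$ are in bijection with the ballot sets of size $d$ having $p-1$ odd elements. By Lemma 2 there are $N(d+1,p)$ of these. **This proves part (b) of the Theorem.**

**Example.** For $d=2$ there are eight allowed sequences. Rule (2) turns $(1,1)$, $(2,1)$, $(2,2)$ into $(1,3)$, $(1,4)$, $(2,4)$, respectively. The five increasing sequences give the following table, whose last column shows the Narayana numbers $1,3,1$.

| pivots | $L$ | $L^{\rm odd}$ |
|---|---|---|
| $2,4$ | $\langle e_2,\ e_4\rangle$ | $0$ |
| $1,4$ | $\langle e_1,\ e_4\rangle$ | $\langle e_1\rangle$ |
| $2,3$ | $\langle e_2+e_4,\ e_3\rangle$ | $\langle e_3\rangle$ |
| $1,2$ | $\langle e_1+e_3,\ e_2\rangle$ | $\langle e_1+e_3\rangle$ |
| $1,3$ | $\langle e_1,\ e_3\rangle$ | $\langle e_1,\ e_3\rangle$ |

## 6. Sources of the ideas

The tools are classical. The model of $V_d$ by even subsets comes from Lusztig's theory of symbols [L81]. Rule (2) is the interchange rule for cups in Temperley–Lieb diagrams, and sorting with it imitates the usual normal form for composites of simplicial face maps. In the language of matchings, the pivots are the left endpoints of the arcs, so the ballot sets play the role of the standard symbols of [LM]. Reading a ballot sequence two steps at a time, as in Lemma 2, is the standard passage to two-coloured Motzkin paths; see [DV].

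## References

[DV] M.-P. Delest and G. Viennot, *Algebraic languages and polyominoes enumeration*, Theoret. Comput. Sci. 34 (1984), 169–206.

[H] Do Kien Hoang, *The action of component groups on irreducible components of Springer fibers*, arXiv:2409.04076.

[LM] B. Leclerc and H. Miyachi, *Constructible characters and canonical bases*, J. Algebra 277 (2004), 298–317; arXiv:math/0303385.

[L81] G. Lusztig, *Unipotent characters of the symplectic and odd orthogonal groups over a finite field*, Invent. Math. 64 (1981), 263–296.

[L82] G. Lusztig, *A class of irreducible representations of a Weyl group II*, Proc. Kon. Nederl. Akad. (A) 85 (1982), 219–226.

[L87] G. Lusztig, *Leading coefficients of character values of Hecke algebras*, Proc. Sympos. Pure Math. 47, Part 2 (1987), 235–262.

[L03] G. Lusztig, *Hecke algebras with unequal parameters*, CRM Monograph Series 18, Amer. Math. Soc., 2003.

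[L19] G. Lusztig, *A new basis for the representation ring of a Weyl group*, Represent. Theory 23 (2019), 439–461; arXiv:1805.03770.

[L26a] G. Lusztig, *Antispecial representations of Weyl groups*, arXiv:2601.10856.

[L26b] G. Lusztig, *Symplectic $F_2$-vector spaces and Dyck words*, arXiv:2608.14879.

[LS] G. Lusztig and E. Sommers, *Constructible representations and Catalan numbers*, Pacific J. Math. 336 (2025), 339–349; arXiv:2403.02550. Section numbers refer to the arXiv version.
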